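\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[The collapse threshold of a harvested population]
{On the collapse threshold of a harvested population in a heterogeneous environment}
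\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a logistic reaction-diffusion equation with
quasi-constant-yield harvesting of amplitude $\delta$, in a periodic or
bounded environment. Roques and Chekroun proved that the population tends
to a significant state if $\delta\le\delta^*$, and to a remnant state if
$\delta>\delta_2$, where $\delta_1\le\delta^*\le\delta_2$ are explicit
bounds. We determine what happens in the remaining range. We replace
$\delta_2$ by the exact collapse threshold $\delta^{**}$, obtain max-min
formulae for both thresholds with explicit error terms, and give a
necessary and sufficient condition for $\delta^{**}=\delta^*$.

In particular, in dimensions $N\le15$ the two thresholds are equal as soon
as $\delta_2/\delta_1$ is close to $1$, whatever the diffusion coefficient
and the period. This is false in every dimension $N\ge16$. In dimension
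one, equality holds up to an environmental contrast of $4/3$, and this
constant is optimal. We also compute both thresholds in the limit of large
habitat patches.
\end{abstract}

\maketitle

\section{Introduction}

A harvesting quota that is slightly too high can destroy a population. In
the logistic model $U'=U(\mu-\nu U)-\delta$, the largest equilibrium stays
above half of the carrying capacity until $\delta$ reaches $\mu^2/(4\nu)$,
and then disappears. In a heterogeneous habitat a second scenario is
conceivable: the population may be wiped out in some places and survive in
others. The purpose of this paper is to decide between the two scenarios.

Spatial heterogeneity is commonly described by the model of Shigesada,
Kawasaki, and Teramoto \cite{skt}, whose persistence theory can be found in
\cite{bhr}. Constant-yield harvesting with lethal boundary conditions was
analyzed by Oruganti, Shi, and Shivaji \cite{oss}. For periodic and
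reflecting conditions, Roques and Chekroun \cite{rc} studied the equation
\begin{equation}\label{evo}
u_t=D\Delta u+u(\mu(x)-\nu(x)u)-\delta h(x)\rho_\eps(u),
\end{equation}
in which $\rho_\eps$ switches harvesting off at densities below $\eps$. They
found a value $\delta^*$, lying between two explicit numbers $\delta_1$ and
$\delta_2$, such that the population remains everywhere above a small level
if and only if $\delta\le\delta^*$. They also proved that it falls
everywhere below this level if $\delta>\delta_2$. For
$\delta^*<\delta\le\delta_2$, their theorem does not say whether the
population collapses. The model has since been used to study protected
areas \cite{rc10} and rescue strategies \cite{cl}. The latter paper still
relies on the condition $\delta>\delta_2$, and we know of no result covering
the missing range.

The best possible statement would be that $\delta_2$ can be replaced by
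$\delta^*$. We show that this is false in general, and we characterize the
environments for which it is true. We then prove that it is true whenever
the interval $[\delta_1,\delta_2]$ is relatively narrow, provided that
$N\le15$, and that this restriction on the dimension is necessary.

The critical dimension comes from the equation $-\Delta w=w^2$, which
describes a homogeneous population at its maximum sustainable yield. By the
work of Joseph and Lundgren \cite{jl} and Farina \cite{far}, this equation
has positive stable entire solutions exactly when $N\ge16$. In our problem
harvesting stops where the population vanishes, so the limiting equation has
a discontinuous nonlinearity and a free boundary. The Liouville theorems of
\cite{far}, \cite{df}, \cite{pzz} require a locally Lipschitz nonlinearity.
We prove the version that we need by adapting the test functions of
Sternberg and Zumbrun \cite{sz}, Cabr\'e, Figalli, Ros-Oton, and Serra
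\cite{cfrs}, and Peng, Zhang, and Zhou \cite{pzz}.

In section~2, we identify the collapse threshold, compare it with
$\delta^*$, and describe the large-time behavior for every $\delta$. In
section~3, we study how the two thresholds depend on the spatial scale of
the environment. Section~4 discusses the results and their limits.

\section{Mathematical analysis of the two harvesting thresholds}

We first state the results. Their proofs are gathered in section~2.5.

\subsection{Formulation of the model}

We keep the setting of \cite{rc}. In the \emph{periodic case},
$\Omega=\R^N$ and all functions are periodic with cell
$C=(0,L_1)\times\dots\times(0,L_N)$. In the \emph{bounded case}, $\Omega=C$
is a smooth bounded connected domain with outward normal $n$, and
$\partial_nu=0$ on $\partial\Omega$. We assume that $D>0$, $\delta\ge0$, and
that $\mu,\nu,h$ are measurable, with
\[
\umu\le\mu\le\omu,\qquad 0<\unu\le\nu\le\onu,\qquad 0<\alpha\le h\le1 .
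\]
The function $\rho_\eps\in C^1(\R)$ is nondecreasing, vanishes on
$(-\infty,0]$, and equals $1$ on $[\eps,\infty)$.

Let $X\subset C^1(\overline\Omega)$ be the space of functions that belong to
$W^{2,\tau}_{loc}(\overline\Omega)$ for all $\tau<\infty$ and satisfy the
periodic or Neumann conditions. Differential equations and inequalities are
understood almost everywhere. A \emph{stationary state} is a nonnegative
$p\in X$ such that
\begin{equation}\label{sta}
F[p]=\delta h\rho_\eps(p),\qquad\text{where}\quad
F[\psi]:=D\Delta\psi+\psi(\mu-\nu\psi).
\end{equation}
Define $\lambda\in\R$ and $\phi\in X$ by
\[
D\Delta\phi+\mu\phi=\lambda\phi,\qquad \uphi:=\min\phi>0,\qquad\max\phi=1 .
\]
Thus $\lambda=-\lambda_1$ in the notation of \cite{rc}, and
$\lambda\le\omu$. We always assume that $\lambda>0$, which is the condition
for persistence without harvesting, and that $\eps$ is \emph{admissible}:
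\begin{equation}\label{adm}
0<\eps_0:=\frac{\eps}{\uphi}<\frac{\alpha\lambda\uphi}{4\onu}.
\end{equation}
This is the standing hypothesis of \cite{rc}, up to the factor $\alpha$ (see
Remark~\ref{remalpha}). As in that paper, a function $p\ge0$ is
\emph{significant} if $\min p\ge\eps_0$, and \emph{remnant} if
$\max p<\eps_0$.

\subsection{Known results}

For $\delta=0$ there is a unique positive stationary state $p_0$ \cite{bhr},
and $p_0\ge\lambda\uphi/\onu$ \cite{rc}. Set
\[
\delta_1:=\frac{\lambda^2\uphi}{\onu(1+\uphi)^2},\qquad
\delta_2:=\frac{\lambda^2}{4\alpha\unu}.
\]

\begin{theorem}[Roques and Chekroun \cite{rc}]\label{thRC}
There is $\delta^*\in[\delta_1,\delta_2]$ such that a significant stationary
state exists if and only if $\delta\le\delta^*$. The solution of
\eqref{evo} with $u(0,\cdot)=p_0$ is nonincreasing in time and converges
uniformly to a stationary state. This state is significant if
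$\delta\le\delta^*$, and remnant if $\delta>\delta_2$.
\end{theorem}

The bounds on $\nu$ are strict in \cite{rc}; the above form follows by
letting them tend to $\unu$ and $\onu$. For each $\delta$ there is a maximal
stationary state, which we denote by $p_\delta$ (see Lemma~\ref{lemmax}).

\subsection{Stationary states analysis}

For $\psi\in X$ with $\max\psi>0$, we set
\[
Y(\psi):=\essinf_{\{\psi>0\}}\frac{F[\psi]}{h},
\]
and we define
\begin{equation}\label{maxmin}
\delta_0^*:=\sup_{\psi\in X,\ \min\psi>0}Y(\psi),\qquad
\delta_0^{**}:=\sup_{\psi\in X,\ \max\psi>0}Y(\psi).
\end{equation}
These numbers do not depend on $\eps$ or $\rho_\eps$. The first one is a
nonlinear Collatz--Wielandt value, of the kind used by Il'yasov \cite{il} to
locate folds. In the second one, the test function only has to sustain the
harvest in the region where it is positive.

\begin{theorem}\label{ththr}
{\rm(i)} There is $\delta^{**}\in[\delta^*,\delta_2]$ such that all
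stationary states are remnant if and only if $\delta>\delta^{**}$. For
$\delta\le\delta^{**}$, we have $\max p_\delta>\alpha\delta^{**}/\lambda$.

{\rm(ii)} The thresholds satisfy
\[
\Big(1-\frac{\onu\eps_0}{\lambda\uphi}\Big)\delta_0^*
\le\delta^*\le\delta_0^*\le\delta_0^{**}\le\delta^{**}
\le\delta_0^{**}+\frac{\omu\eps}{\alpha}.
\]
\end{theorem}

Whether $\delta^*=\delta^{**}$ is decided by a free boundary problem in
which $\eps$ does not appear.

\begin{definition}
A \emph{depleted state} is a function $q\in X$ such that
\[
F[q]=\delta_0^*\,h\,\one_{\{q>0\}},\qquad \min q=0<\max q .
\]
We say that \emph{collapse occurs in one step} if there is no depleted
state.
\end{definition}

\begin{theorem}\label{thalt}
{\rm(i)} If collapse occurs in one step, then
$\delta^*=\delta^{**}=\delta_0^*=\delta_0^{**}$ for all sufficiently small
$\eps$, whatever the function $\rho_\eps$.

{\rm(ii)} Otherwise, $\delta^*<\delta^{**}$ for every admissible $\eps$ and
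every $\rho_\eps$.
\end{theorem}

The computations of \cite{rc} indicate that the relative thickness
$(\delta_2-\delta_1)/\delta_1$ is often small. Our main result says exactly
when smallness of this quantity forces the two thresholds to coincide.

\begin{theorem}\label{thdim}
{\rm(i)} Let $N\le15$. There is $\theta>0$, depending only on $N$ in the
periodic case and only on $\Omega$ in the bounded case, such that
\[
\frac{\delta_2-\delta_1}{\delta_1}\le\theta\quad\text{and}\quad
\eps\le\frac{\theta\lambda}{\onu}
\qquad\Longrightarrow\qquad
\delta^*=\delta^{**}=\delta_0^* .
\]

{\rm(ii)} Let $N\ge16$ and $\nu\equiv h\equiv1$. For every period cell and
every smooth bounded domain, there are numbers $D_j>0$ and smooth growth
rates $\mu_j$, converging uniformly to $1$, such that
$\delta_2/\delta_1\to1$ and $\delta_0^*<\delta_0^{**}$ for all $j$.
\end{theorem}

Part~(i) puts no further condition on $D$, on the period, or on the size and
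regularity of $\mu$. In dimension one we also have an explicit and optimal
condition on the coefficients.

\begin{theorem}\label{th1d}
Let $N=1$ and $\umu>0$. If
\[
\frac{\omu^2\,\onu}{\alpha\,\umu^2\,\unu}\le\frac43,
\]
then collapse occurs in one step, for every $D$ and every length of $C$. The
constant $4/3$ cannot be increased.
\end{theorem}

\subsection{Asymptotic behavior}

We can now describe the fate of the population for every harvesting
amplitude.

\begin{theorem}\label{thasy}
The solution of \eqref{evo} with $u(0,\cdot)=p_0$ converges uniformly to
$p_\delta$ as $t\to\infty$. Moreover:

{\rm(i)} if $\delta\le\delta^*$, then $p_\delta$ is significant;

{\rm(ii)} if $\delta^*<\delta\le\delta^{**}$, then
$\min p_\delta<\eps_0<\alpha\delta_0^{**}/\lambda<\max p_\delta$;

{\rm(iii)} if $\delta>\delta^{**}$, then $p_\delta$ is remnant.

\noindent For small $\eps$, the range in {\rm(ii)} is empty if and only if
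there is no depleted state. In particular, under the hypotheses of
Theorem~{\rm\ref{thdim}(i)}, the population converges to a remnant state for
every $\delta>\delta^*$.
\end{theorem}

The lower bound for $\max p_\delta$ in (ii) is independent of $\eps$. The
final collapse is therefore always a jump, even when it is preceded by a
local depletion.

\begin{remark}\label{remalpha}
Theorem~\ref{ththr}(i) does not use the factor $\alpha$ in \eqref{adm}.
Hence the division into significant, intermediate, and remnant limits holds
under the exact hypotheses of \cite{rc}.
\end{remark}

\subsection{Proofs of the results of section~2}

The letters $c$ and $K$ denote positive constants that may change from line
to line. We often use the following consequence of the strong maximum
principle and Hopf's lemma \cite{gt}.
\begin{itemize}
\item[(P)] Let $z$ be of class $W^{2,\tau}$, $\tau>N$, near a point
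$x_0\in\overline\Omega$ at which it has a local maximum relative to
$\overline\Omega$. If $x_0\in\partial\Omega$, assume that
$\partial_nz(x_0)\le0$. Then $\Delta z$ has no positive lower bound near
$x_0$.
\end{itemize}

Write $f(x,s)=s(\mu-\nu s)-\delta h\rho_\eps(s)$ and $M=\omu/\unu$. We call
$\psi\in X$ a \emph{subsolution} if $D\Delta\psi+f(x,\psi)\ge0$ on
$\{\psi>0\}$. This holds if $Y(\psi)\ge\delta$. By (P), every subsolution
satisfies $\psi\le M$. Fix $k>0$ such that $\partial_sf+k\ge1$ for
$0\le s\le M$. For $v\in X$ with $0\le v\le M$, define $Tv\in X$ by
\[
(k-D\Delta)Tv=f(x,v)+kv .
\]
Our first lemma is a standard application of monotone iteration.

\begin{lemma}\label{lemmax}
There is a stationary state $p_\delta$ that lies above every subsolution. It
is nonincreasing in $\delta$. For every Lipschitz function $\xi$ with
compact support in $\overline\Omega$,
\begin{equation}\label{stab}
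\int_\Omega\partial_sf(x,p_\delta)\xi^2\le D\int_\Omega|\nabla\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $T$ preserves order, $T0=0$, and $TM\le M$. Hence the iterates
$T^jM$ decrease to a stationary state $p_\delta$. Let $\psi$ be a
subsolution, and suppose that $\psi_+\le v\le M$. On the set
$\{\psi>Tv\}\subset\{\psi>0\}$ we have $(k-D\Delta)(\psi-Tv)\le0$.
Multiplying by $(\psi-Tv)_+$ and integrating over $C$ gives $\psi\le Tv$. By
induction, $\psi\le p_\delta$. A stationary state is a subsolution for every
smaller amplitude, so $p_\delta$ is nonincreasing in $\delta$.

Let $\sigma$ and $\varphi>0$ be the principal eigenvalue and eigenfunction
of $-D\Delta-\partial_sf(x,p_\delta)$ in $X$. If $\sigma<0$, then
$p_\delta+t\varphi$ is a subsolution for small $t>0$, which is impossible.
Thus $\sigma\ge0$. Multiplying the eigenvalue equation by $\xi^2/\varphi$
and using $\nabla\varphi\cdot\nabla(\xi^2/\varphi)\le|\nabla\xi|^2$, we
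obtain \eqref{stab}.
\end{proof}

The next lemma is a pointwise form of the comparison with multiples of
$\phi$ used in \cite{rc}.

\begin{lemma}\label{lemgap}
Let $\psi\in X$. Assume either that $\psi$ is a stationary state which is
not remnant, or that $\max\psi>0$ and $Y(\psi)\ge\delta$. Let $s$ be the
value of $\psi$ at a maximum point of $\psi/\phi$. Then
\[
\lambda s-\unu s^2\ge\alpha\delta .
\]
In particular, $\delta\le\delta_2$ and $\max\psi>\alpha\delta/\lambda$.
\end{lemma}

\begin{proof}
Let $\gamma=\max(\psi/\phi)>0$ be attained at $x_0$. In the first case
$\gamma\ge\eps_0$, so $s\ge\eps$ and $\rho_\eps(s)=1$. In both cases,
therefore, $F[\psi]\ge\alpha\delta-o(1)$ as $x\to x_0$. The function
$z=\psi-\gamma\phi$ attains its maximum $0$ at $x_0$, and
\[
D\Delta z=F[\psi]+\nu\psi^2-\lambda\gamma\phi-\mu z
\ge\alpha\delta+\unu s^2-\lambda s-o(1).
\]
The conclusion follows from (P).
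\end{proof}

\begin{proof}[Proof of Theorem~\ref{ththr}]
(i) Let $\delta^{**}$ be the supremum of the amplitudes for which $p_\delta$
is not remnant. Then $\delta^*\le\delta^{**}\le\delta_2$ by
Lemma~\ref{lemgap}. As $\delta$ increases to $\delta^{**}$, elliptic
estimates show that $p_\delta$ converges in $C^1$ to a stationary state
whose maximum is at least $\eps_0$. So $p_{\delta^{**}}$ is not remnant, and
Lemmas~\ref{lemmax} and~\ref{lemgap} give~(i).

(ii) Since $Y(p_{\delta^*})=\delta^*$, we have
$\delta_1\le\delta^*\le\delta_0^*\le\delta_0^{**}$. Also
$\delta_0^{**}\le\delta_2$ by Lemma~\ref{lemgap}. Let $\psi\in X$ be
positive with $Y(\psi)>0$, and let $t=\onu\eps_0/(\lambda\uphi)<1$. The
function $(1-t)\psi+tp_0$ is significant. By the concavity of $F$, it is a
subsolution for the amplitude $(1-t)Y(\psi)$. Thus
$\delta^*\ge(1-t)\delta_0^*$.

Next, \eqref{adm} gives
\begin{equation}\label{big}
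\alpha\delta_1/\lambda>\eps_0 .
\end{equation}
Take $\delta<\delta_0^{**}$ so close to $\delta_0^{**}$ that
$\alpha\delta/\lambda>\eps_0$, and take $\psi$ with $Y(\psi)\ge\delta$. The
two lemmas give $\max p_\delta\ge\max\psi>\eps_0$. Hence
$\delta_0^{**}\le\delta^{**}$.

Finally, let $p=p_{\delta^{**}}$ and $\psi=p-\eps$. By (i) and \eqref{big},
$\max\psi>0$. On $\{\psi>0\}$,
\[
F[\psi]=\delta^{**}h-\mu\eps+\nu(p^2-\psi^2)\ge\delta^{**}h-\omu\eps .
\]
Therefore $\delta_0^{**}\ge\delta^{**}-\omu\eps/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thalt}]
(i) Suppose that $\delta^*<\delta^{**}$ along a sequence $\eps_j\to0$. By
Theorem~\ref{ththr}(ii), we can choose amplitudes in the corresponding
intervals $(\delta^*,\delta^{**}]$ that tend to $\delta_0^*$. The associated
maximal states are bounded in every $W^{2,\tau}(C)$. A subsequence converges
in $C^1$ to some $q\in X$, with $\min q=0$ and
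$\max q\ge\alpha\delta_0^*/\lambda$. We have $F[q]=\delta_0^*h$ on
$\{q>0\}$. On $\{q=0\}$, the second derivatives of $q$ vanish almost
everywhere, so $F[q]=0$. Thus $q$ is a depleted state, a contradiction.
Hence $\delta^*=\delta^{**}$ for small $\eps$, and
Theorem~\ref{ththr}(ii) gives the other equalities.

(ii) Let $q$ be a depleted state and take $\delta=\delta_0^*$. Then $q$ is a
subsolution, so $q\le M$. The function $q_1=Tq\le M$ satisfies
\[
(k-D\Delta)(q_1-q)=\delta h\big(\one_{\{q>0\}}-\rho_\eps(q)\big)\ge0 .
\]
The right-hand side is positive on a nonempty open set, because $q$ takes
arbitrarily small positive values. Hence $c:=\min(q_1-q)>0$. It follows that
\[
D\Delta q_1+f(x,q_1)=f(x,q_1)-f(x,q)+k(q_1-q)\ge c .
\]
Since $h\rho_\eps\le1$, the function $q_1$ is a subsolution for the
amplitude $\delta_0^*+c$. By Lemma~\ref{lemgap} and \eqref{big},
$\max q_1>\max q>\eps_0$. Therefore
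$\delta^{**}\ge\delta_0^*+c>\delta^*$.
\end{proof}

The proof of Theorem~\ref{thdim}(i) rests on the following Liouville
theorem. Stability is assumed only away from the contact set $\{w=1/2\}$.

\begin{lemma}\label{liouville}
Let $N\le15$. Let $w\in W^{2,\tau}_{loc}(\R^N)$ for all $\tau<\infty$, with
$0\le w\le1/2$, and set $U=\{w<1/2\}$. Assume that
\begin{equation}\label{lim}
-\Delta w=w^2\one_U\ \text{ in }\R^N,\qquad
\int2w\xi^2\le\int|\nabla\xi|^2\ \text{ for all }\xi\in C^1_c(U).
\end{equation}
Then $w$ is constant.
\end{lemma}

\begin{proof}
The hypotheses are preserved by adding dummy variables, so we take $N=15$.
We may also assume that $0\in U$. The function $w$ is smooth in $U$. Its
gradient is bounded and continuous, and vanishes outside $U$, where $w$ is
maximal. By density, we may use as a test function in $U$ any continuous,
compactly supported $H^1$ function that vanishes outside $U$.

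\emph{Step 1: decay of averages.} Let $A(R)$ be the mean of $w$ on $B_R$.
Since $w$ is superharmonic, $A$ is nonincreasing and $A(R)\le w(0)<1/2$.
Consequently $|U\cap B_R|\ge(1-2w(0))|B_R|$. For $x\in B_R$, the mean value
inequality on $B_{2R}(x)$ gives $w(x)\ge2^{-N}A(R)$. Testing the equation
with a cutoff function, we get
\[
cR^NA(R)^2\le\int_{B_R}(-\Delta w)\le KR^{N-2}A(2R)\le KR^{N-2}A(R).
\]
Thus $A(R)\le KR^{-2}$.

\emph{Step 2: an energy bound.} We claim that
\[
E(R):=1+R^{-9}\int_{B_R}|\nabla w|^2
\]
is bounded for $R\ge1$. The function $W(x)=R^2w(Rx)$ satisfies \eqref{lim},
with $U$ replaced by $R^{-1}U$. By Step~1 and scaling,
\[
\int_{B_4}W\le K,\qquad 1+\int_{B_1}|\nabla W|^2=E(R),\qquad
\int_{B_4}|\nabla W|^2\le KE(4R).
\]
Let $H$ be the Hessian of $W$. Where $\nabla W\ne0$, put
$e=\nabla W/|\nabla W|$ and $\mathcal A=(|H|^2-|He|^2)^{1/2}$. Elsewhere
$H=0$ almost everywhere, and we put $\mathcal A=0$. Fix
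$\eta\in C_c^\infty(B_4)$ with $\eta=1$ on $B_2$. Test the equation
$-\Delta\partial_iW=2W\partial_iW$, valid in $R^{-1}U$, with
$\eta^2\partial_iW$, and sum over $i$. Comparing the result with the
stability inequality for $\xi=|\nabla W|\eta$ gives the inequality of
\cite{sz}:
\begin{equation}\label{szineq}
\int\mathcal A^2\eta^2\le\int|\nabla W|^2|\nabla\eta|^2 .
\end{equation}
Since $|\Delta W-He\cdot e|\le\sqrt{N-1}\,\mathcal A\le4\mathcal A$, we
have, as in \cite{cfrs},
\[
\dv(|\nabla W|\nabla W)=|\nabla W|(\Delta W+He\cdot e)
\le|\nabla W|(-2W^2+4\mathcal A).
\]
Multiply by $\eta^2$, integrate by parts, and use \eqref{szineq}. This gives
\[
\int_{B_2}|\nabla(W^3)|\le KE(4R).
\]
The $L^1$ bound shows that $W\le K$ on at least half of $B_2$. By the
Sobolev--Poincar\'e inequality, $\|W^3\|_{L^{15/14}(B_2)}\le KE(4R)$.
Interpolating $L^3$ between $L^1$ and $L^{45/14}$, we obtain
$\int_{B_2}W^3\le KE(4R)^{30/31}$. Caccioppoli's inequality now yields
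\[
E(R)\le1+K\int_{B_2}(W^2+W^3)\le KE(4R)^{30/31},
\]
with $K\ge1$ independent of $R$. Iterating,
$E(R)\le K^{31}E(4^jR)^{(30/31)^j}$ for every $j$. The last factor tends to
$1$, because $E$ grows at most polynomially. This proves the claim.

\emph{Step 3: conclusion.} We use the test function of
\cite[Lemma~2.1]{cfrs}, truncated as in \cite{pzz}. The function
$z=x\cdot\nabla w$ vanishes outside $U$, and $-\Delta z=2wz-2\Delta w$ in
$U$. Let $\eta$ be Lipschitz with compact support. Testing this equation
with $z\eta^2$, and the stability inequality with $z\eta$, gives
$\int2z\Delta w\,\eta^2\le\int z^2|\nabla\eta|^2$. Since
\[
2z\Delta w=\dv\big(2z\nabla w-|\nabla w|^2x\big)+13|\nabla w|^2,
\]
we deduce that
\[
\int\Big(13|\nabla w|^2\eta^2+2|\nabla w|^2\eta\,x\cdot\nabla\eta
-4z\eta\,\nabla w\cdot\nabla\eta-z^2|\nabla\eta|^2\Big)\le0 .
\]
Choose $\eta=\omega(x)\chi(x/R)$, where $\omega=\min(1,|x|^{-14/3})$ and
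$\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. In $B_1$ the integrand is
$13|\nabla w|^2$. In $B_R\setminus B_1$ it is
\[
\omega^2\Big(\frac{11}3|\nabla w|^2-\frac{28}9(\partial_rw)^2\Big)
\ge\frac59\,\omega^2|\nabla w|^2 .
\]
By Step~2,
\[
\int_{B_R}\omega^2|\nabla w|^2\le KR^{-28/3}\int_{B_{2R}}|\nabla w|^2
\le KR^{-1/3}.
\]
Letting $R\to\infty$ shows that $\nabla w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdim}, part {\rm(i)}]
By Theorem~\ref{ththr}(ii), it suffices to prove that
$\delta^*=\delta^{**}$. Suppose that there is a sequence of models, indexed
by $j$, with $\delta_2/\delta_1\to1$, $\onu\eps/\lambda\to0$, and
$\delta^*<\delta^{**}$. We pass to subsequences without further notice.

Multiplying lengths by $t_j=\sqrt{\lambda/D}$ and densities by
$\onu/\lambda$, we reduce to $D=\lambda=\onu=1$ on $\Omega_j=t_j\Omega$.
Then $\eps_j\to0$. The ratio
\[
\frac{\delta_1}{\delta_2}=\alpha\cdot\unu\cdot\frac{4\uphi}{(1+\uphi)^2}
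\]
is a product of three factors not exceeding $1$, so each factor tends to
$1$. Hence $h_j,\nu_j,\phi_j\to1$ uniformly, and $\delta_j^{**}\to1/4$.

Let $P_j$ be the maximal state for the amplitude $\delta^{**}_j$, and set
$v_j=P_j/\phi_j$. The state $P_j$ is neither significant nor remnant. Using
Lemma~\ref{lemgap} for the maximum, we get
\begin{equation}\label{range}
\min v_j\to0,\qquad\max v_j\to\tfrac12 .
\end{equation}
The equations for $P_j$ and $\phi_j$ give
\begin{equation}\label{eqv}
\dv(\phi_j^2\nabla v_j)=g_j:=\phi_j\big(\nu_jP_j^2-P_j
+\delta_j^{**}h_j\rho_{\eps_j}(P_j)\big).
\end{equation}
Taking $\xi=\phi_j\zeta$ in \eqref{stab}, we also obtain
\begin{equation}\label{stabv}
\int_{\Omega_j}\phi_j^2(1-2\nu_jP_j)\zeta^2
\le\int_{\Omega_j}\phi_j^2|\nabla\zeta|^2
\end{equation}
for Lipschitz $\zeta$ with compact support in
$\overline\Omega_j\cap\{P_j>\eps_j\}$. The growth rate $\mu_j$ has
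disappeared from both relations. The functions $g_j$ are uniformly bounded.
They satisfy $g_j=(v_j-\frac12)^2+o(1)$ uniformly on $\{P_j\ge\eps_j\}$, and
$g_j\ge-\eps_j$ elsewhere.

Consider first the bounded case with $(t_j)$ bounded. The functions
$g_j(t_j\,\cdot)$ have mean zero and are bounded below by $-o(1)$, so they
tend to $0$ in $L^1(\Omega)$. Testing \eqref{eqv} with $v_j$ shows that the
gradient of $v_j(t_j\,\cdot)$ tends to $0$ in $L^2(\Omega)$. By the
De~Giorgi--Nash estimate for the Neumann problem, these functions are
equicontinuous on $\overline\Omega$. They therefore converge uniformly to a
constant, contradicting \eqref{range}.

In the remaining cases, choose $x_j$ with $v_j(x_j)=1/4$. In the periodic
case, or if $\dist(x_j,\partial\Omega_j)\to\infty$, take $x_j$ as the
origin. Otherwise this distance stays bounded while $t_j\to\infty$, and we
take a nearest boundary point as the origin. After a rotation, and on balls
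whose radii tend to infinity, $\Omega_j$ is then given by
$x_N>\gamma_j(x')$, with $\gamma_j\to0$ in $C^1_{loc}$. We replace $x_N$ by
$x_N-\gamma_j(x')$ and reflect all functions evenly across $\{x_N=0\}$.
Equation \eqref{eqv} extends weakly across this hyperplane by the Neumann
condition. Inequality \eqref{stabv} extends by adding the inequalities for
the two halves. In the gradient terms, $\phi_j^2$ is replaced by a symmetric
matrix that converges locally uniformly to the identity.

In each of these cases, the interior De~Giorgi--Nash and Caccioppoli
estimates \cite{gt} give $v_j\to v$ locally uniformly and weakly in
$H^1_{loc}(\R^N)$. The limit satisfies $0\le v\le1/2$ and takes the value
$1/4$. Its Laplacian is bounded, and equals $(v-\frac12)^2$ on $\{v>0\}$.
Thus $v\in W^{2,\tau}_{loc}$ for all $\tau<\infty$, and $\Delta v=0$ almost
everywhere on $\{v=0\}$. On any compact subset of $\{v>0\}$ we have
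$P_j>\eps_j$ for large $j$, so \eqref{stabv} passes to the limit. Therefore
$w=\frac12-v$ satisfies \eqref{lim}. By Lemma~\ref{liouville},
$w\equiv1/4$. This constant does not solve \eqref{lim}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdim}, part {\rm(ii)}]
Since $N\ge16$, we can fix $\kappa<1$ such that
\begin{equation}\label{kappa}
4(N-4)<\kappa\,\frac{(N-2)^2}4 .
\end{equation}
Let $W$ be the radial solution of $-\Delta W=W^2$ with $W(0)=1/2$. The
exponent $2$ is supercritical, so $W$ is positive and decreasing \cite{jl}.
It also lies below the singular solution $S=2(N-4)|x|^{-2}$. We recall the
reason: if they first met at radius $r$, then $z=S-W\in H^1_0(B_r)$ would
satisfy $\int|\nabla z|^2=\int(S+W)z^2\le\int2Sz^2$, contrary to
\eqref{kappa} and Hardy's inequality. Integrating the equation then gives
$|\nabla W|\le K|x|^{-3}$.

After a translation, $\overline B_{3r_0}\subset C$ for some $r_0>0$. For
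large $R$ we work with $D=1$ on $C_R=(R/r_0)C$. This is equivalent to taking
$D=(r_0/R)^2$ on $C$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and
$\chi=1$ on $B_1$. With a constant $A>0$ to be chosen independently of $R$,
define on $C_R$
\[
w=\chi(x/R)W-AR^{-2}\big(1-\chi(x/R)\big),\qquad q=\tfrac12-w,\qquad
g=-\Delta w-w^2 .
\]
These functions are constant outside $B_{2R}$, so they satisfy the boundary
conditions. We have $q\ge0$, $q(0)=0$, and $q\ge1/4$ outside $B_R$.
Moreover, $g=0$ in $B_R$ and $g=O(R^{-4})$ everywhere. Set $\mu=1$ in $B_R$
and $\mu=1-g/q$ elsewhere. Then $\mu$ is smooth, and
\[
F[q]=\tfrac14,\qquad\mu=1+O(R^{-4}).
\]
It follows that $\lambda=1+O(R^{-4})$ and $\Delta\phi=O(R^{-4})$. Elliptic
estimates on the fixed set $C$ give $1-\uphi=O(R^{-2})$. Hence
$\delta_2/\delta_1\to1$ as $R\to\infty$.

We next show that $q$ is strictly stable. Let $a=\mu-2q=2w+O(R^{-4})$. For
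fixed $A$ and large $R$, \eqref{kappa} gives
\[
a\le\kappa\frac{(N-2)^2}{4|x|^2}\ \text{ in }B_{2R},\qquad
a\le-AR^{-2}\ \text{ in }C_R\setminus B_{2R}.
\]
Let $\zeta$ equal $1$ in $B_{2R}$ and $0$ outside $B_{3R}$, and be affine in
$|x|$ in between. For $\xi\in H^1(C_R)$, Hardy's inequality yields
\[
\int_{B_{2R}}a\xi^2\le\kappa\int_{C_R}|\nabla(\zeta\xi)|^2
\le\frac{1+\kappa}2\int_{C_R}|\nabla\xi|^2
+\frac{K_\kappa}{R^2}\int_{C_R\setminus B_{2R}}\xi^2 ,
\]
where $K_\kappa$ depends only on $\kappa$. Choose $A>K_\kappa$. Then
$\int_{C_R}(|\nabla\xi|^2-a\xi^2)>0$ for all $\xi\ne0$. So the principal
eigenvalue $\sigma$ of $-\Delta-a$ is positive. Let $\varphi>0$ be its
eigenfunction.

For $z\in X$ we have $F[q+z]=\frac14+\Delta z+az-z^2$. If
$F[q+z]\ge1/4$ everywhere, then testing with $z_+$ gives $z\le0$, so $q+z$
is not positive at the origin. Thus $\delta_0^*\le1/4$. On the other hand,
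for small $t>0$ the function $q-t\varphi$ has a positive maximum, and
\[
\min F[q-t\varphi]=\tfrac14+\min(t\sigma\varphi-t^2\varphi^2)>\tfrac14 .
\]
Thus $\delta_0^{**}>1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1d}]
The constant test function $\umu/(2\onu)$ gives
$\delta_0^*\ge\umu^2/(4\onu)\ge3\omu^2/(16\alpha\unu)$. Hence
\[
Q(s):=\tfrac13\unu s^3-\tfrac12\omu s^2+\alpha\delta_0^*s\ge0
\qquad\text{for }s\ge0 .
\]
Suppose that $q$ is a depleted state. Let $x_1$ be a maximum point of $q$,
and let $x_0$ be a nearest zero, say $x_0<x_1$. Then $q'(x_0)=q'(x_1)=0$,
and $Dq''\ge Q'(q)$ on $(x_0,x_1)$. As $Q'(0)>0$, the derivative $q'$ is
positive just to the right of $x_0$. Let $x_2\in(x_0,x_1]$ be its first
zero.

On $[x_0,x_2]$, the function $\frac D2(q')^2-Q(q)$ is nondecreasing. It is
zero at $x_0$ and nonpositive at $x_2$, so it vanishes identically.
Therefore $Dq''=Q'(q)$ on this interval, and $Q(q(x_2))=0$. Since $Q\ge0$
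and $q(x_2)>0$, we also have $Q'(q(x_2))=0$. Uniqueness for the Cauchy
problem at $x_2$ makes $q$ constant on $[x_0,x_2]$, a contradiction.

For optimality, take $\nu\equiv h\equiv1$ and a continuous $\mu>0$ with
$(\max\mu/\min\mu)^2>4/3$. Theorem~\ref{thslow} below, whose proof does not
use the present theorem, gives $\delta_0^*<\delta_0^{**}$ for small $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thasy}]
Since $p_\delta\le p_0$, the comparison principle gives
$u(t,\cdot)\ge p_\delta$. By Theorem~\ref{thRC}, $u(t,\cdot)$ converges
uniformly to a stationary state, which equals $p_\delta$ by maximality. The
other assertions follow from Theorems~\ref{thRC}--\ref{thdim} and
\eqref{big}.
\end{proof}

\section{The effects of environmental fragmentation}

Dilating a landscape by a factor $\ell$ amounts to dividing $D$ by $\ell^2$.
Large values of $D$ thus correspond to finely fragmented environments, and
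small values to large patches.

We begin with the first situation. Write $\osc$ for the essential
oscillation, and let $\Gamma$ be the least constant such that
$\osc\psi\le\Gamma\osc\Delta\psi$ for all $\psi\in X$. It is finite by
elliptic estimates. Set $\beta=\max(\onu/\unu,1/\alpha)$ and
$\mu_-=\max(0,-\umu)$.

\begin{proposition}\label{propfast}
In any dimension, collapse occurs in one step if
\[
\Gamma\Big(\mu_-+\big(\beta+\tfrac14\big)\omu\Big)<D .
\]
In the periodic case, $\Gamma\le(L_1^2+\dots+L_N^2)/32$.
\end{proposition}

The numerical study of \cite{rc} uses the unit square as period cell, with
$D=1$, $\nu\equiv h\equiv1$, and $0\le\mu\le10$. The left-hand side above is
then at most $25/32$. So, for each of the 2000 landscapes of that study and
for small $\eps$, every amplitude $\delta>\delta^*$ leads to a remnant
state.

\begin{proof}[Proof of Proposition~\ref{propfast}]
Suppose that $q$ is a depleted state. Put $s=\max q=\osc q$ and
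$Z=\unu s^2+\alpha\delta_0^*$. By (P), $Z\le\omu s$; in particular
$\unu s\le\omu$. We have $D\Delta q\le\mu_-s+\beta Z$. On $\{q>0\}$, with
$t=q/s$,
\[
-D\Delta q\le\omu q+\unu(s^2-q^2)-Z\le\omu s(t+1-t^2)-Z
\le\tfrac54\omu s-Z .
\]
This last bound is nonnegative, so it also holds on $\{q=0\}$. Adding the
two bounds gives
$Ds\le\Gamma D\osc\Delta q\le\Gamma(\mu_-+(\beta+\frac14)\omu)s$, contrary
to the hypothesis.

In the periodic case, let $G_t$ be the periodic heat kernel. Then
\[
\psi(x)-\psi(y)=\int_0^\infty\!\!\int_C
\big(G_t(y-z)-G_t(x-z)\big)\Delta\psi(z)\,dz\,dt .
\]
The inner integral is at most
$\frac12\|G_t(x-\cdot)-G_t(y-\cdot)\|_{L^1(C)}\osc\Delta\psi$. Suppose that
$x$ and $y$ differ only in the $i$th coordinate. By the product structure of
$G_t$ and the reflection principle, this half norm is the mass of the
Dirichlet heat kernel, with pole $x_i$, of an interval of length $L_i/2$.
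Its time integral is a value of the solution of $-v''=1$ with zero boundary
data on that interval, so it is at most $L_i^2/32$. We conclude by changing
one coordinate at a time.
\end{proof}

For large patches, both thresholds can be computed from the local maximum
sustainable amplitude
\[
m(x):=\frac{\max(\mu(x),0)^2}{4\nu(x)h(x)} .
\]

\begin{theorem}\label{thslow}
Let $\mu,\nu,h$ be continuous on $\overline\Omega$, with $\max\mu>0$, so
that $\lambda>0$ for small $D$. Then, in any dimension,
\[
\lim_{D\to0}\delta_0^*=\min m,\qquad
\lim_{D\to0}\delta_0^{**}=\max\big\{\min m,\ \tfrac34\max m\big\}.
\]
In particular, the two limits differ if and only if
$\max m>\frac43\min m$.
\end{theorem}

Collapse thus requires two things. A depleted region must appear somewhere,
and it must be able to spread through the best part of the habitat. The
factor $3/4$ expresses the classical equal-area rule for bistable fronts
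\cite{fm}.

\begin{remark}
Let $D=1$, $\nu\equiv h\equiv1$, and $\mu(x)=\mu_1(x/\ell)$, where $\mu_1$
is continuous, periodic, and nonconstant, with mean
$\langle\mu_1\rangle>0$. It was observed in \cite{rc} that $\delta_2$
increases with $\ell$. The true threshold does not share this property. As
$\ell\to0$, we have $\uphi\to1$ and $\lambda\to\langle\mu_1\rangle$, so
$\delta_0^*$ and $\delta_0^{**}$ tend to $\langle\mu_1\rangle^2/4$. As
$\ell\to\infty$, $\delta_0^*$ has a strictly smaller limit by
Theorem~\ref{thslow}. So does $\delta_0^{**}$ if
$\frac34(\max\mu_1)^2<\langle\mu_1\rangle^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thslow}]
\emph{Step 1: the first limit.} Let $\delta>\min m$. Choose a ball
$B_{2r}(y_0)\Subset\Omega$ on which $h(\delta-m)\ge c>0$. We claim that, for
small $D$,
\begin{equation}\label{hole}
Y(\psi)\ge\delta\quad\Longrightarrow\quad\psi\le0\text{ in }B_r(y_0).
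\end{equation}
This is the usual nondegeneracy argument for obstacle problems \cite{caf}.
For $x_1\in B_r(y_0)$, the function $\psi-c|x-x_1|^2/(2ND)$ is subharmonic
in $\{\psi>0\}\cap B_r(x_1)$. Since $\psi\le M$, it is nonpositive on the
boundary of this set once $cr^2\ge2NDM$. So $\psi(x_1)\le0$, which proves
\eqref{hole}. In particular, $\limsup\delta_0^*\le\min m$.

The reverse inequality is trivial if $\min m=0$. Otherwise $\mu>0$, and for
a fixed smooth positive $\psi\in X$,
\[
Y(\psi)\to\min\Big(m-\frac\nu h\Big(\psi-\frac\mu{2\nu}\Big)^2\Big)
\qquad\text{as }D\to0 .
\]
It suffices to approximate $\mu/(2\nu)$ uniformly by such functions.

\emph{Step 2: the lower bound for $\delta_0^{**}$.} For $\delta'>0$ and
$y\in\overline\Omega$, set
\[
Q_y(s)=\tfrac13\nu(y)s^3-\tfrac12\mu(y)s^2+\delta'h(y)s,
\quad\text{so that}\quad
\inf_{s>0}\frac{Q_y(s)}s=h(y)\big(\delta'-\tfrac34m(y)\big).
\]
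Take $y\in\Omega$ and $0<\delta'<\frac34m(y)$. The first positive zero $s_1$
of $Q_y$ satisfies $Q_y'(s_1)<0$. The solution of $V''=Q_y'(V)$ with
$V(0)=V'(0)=0$ increases to $s_1$ in a finite time $t_0$, and $V'(t_0)=0$.
Extend $V$ by constants outside $[0,t_0]$. For fixed $R$ and small $D$, the
function
\[
\psi(x)=V\big(R+t_0-|x-y|/\sqrt D\big)
\]
belongs to $X$, after periodic extension if necessary. On $\{\psi>0\}$ we
have $D\Delta\psi\ge Q_y'(\psi)-K/R$, and this set shrinks to $y$. Hence
$\liminf_{D\to0}Y(\psi)\ge\delta'-K/R$. As $R$, $\delta'$, and $y$ are
arbitrary, $\liminf\delta_0^{**}\ge\frac34\max m$. Step~1 gives
$\liminf\delta_0^{**}\ge\min m$.

\emph{Step 3: the upper bound for $\delta_0^{**}$.} Let
$\delta>\delta'>\max\{\min m,\frac34\max m\}$. Now $Q_y(s)\ge cs$ for
$s\ge0$, uniformly in $y$. The solution $V_y$ of the same Cauchy problem
increases to $M$, with uniformly bounded slope, within a time $t_0$
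independent of $y$. Extend it by $0$ on the left and by $M$ on the right.
For $R\ge1$ and $0<\sigma<\min(1,\alpha\delta/\omu)$, consider the barriers
\[
b_y(x)=\sigma+V_y\big(|x-y|/\sqrt D-R\big),
\]
which depend continuously on $y$. Near any point where $b_y\le M$, the
function $b_y$ is of class $C^{1,1}$, we have $|x-y|\le(R+t_0)\sqrt D$, and
$D\Delta b_y\le Q_y'(b_y-\sigma)+K/R$. There,
\[
F[b_y]\le\delta'h+K(\sigma+1/R)+o(1)\qquad\text{as }D\to0,
\]
uniformly in $y$. Fix $R$ large and $\sigma$ small, so that the right-hand
side is at most $\delta h-c$ for small $D$.

Let $\Omega_D=\{y\in\Omega:\dist(y,\partial\Omega)\ge\sqrt D\}$, with
$\Omega_D=\R^N$ in the periodic case. For small $D$, this set is connected
and contains $y_0$, and every point of $\overline\Omega$ lies within
distance $\sqrt D$ of it. If $y\in\Omega_D$, $x\in\partial\Omega$, and
$b_y(x)\le M$, then
\[
(x-y)\cdot n(x)=\dist(y,\partial\Omega)+O(|x-y|^2)\ge\sqrt D-KD>0,
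\]
so $\partial_nb_y(x)\ge0$.

Suppose that $Y(\psi)\ge\delta$, with $D$ small. Then $\psi\le M$. If $b_y$
touched $\psi$ from above for some $y\in\Omega_D$, then $\psi$ would be
positive at the contact point, and $D\Delta(\psi-b_y)\ge c/2$ nearby. This
contradicts (P). Hence the continuous function
$y\mapsto\sup_\Omega(\psi-b_y)$ has no zero in $\Omega_D$. It is negative at
$y_0$ by \eqref{hole}, and so it is negative throughout $\Omega_D$. Since
$b_y=\sigma$ for $|x-y|\le\sqrt D$, we obtain
$\max\psi<\sigma<\alpha\delta/\lambda$. This contradicts
Lemma~\ref{lemgap}. Thus $\delta_0^{**}\le\delta$ for small $D$.
\end{proof}

\section{Discussion}

Two thresholds govern the model. The yield ceases to be guaranteed
everywhere at $\delta^*$, and the population collapses at $\delta^{**}$. Up
to errors of order $\eps$, both are given by the quotient in
\eqref{maxmin}, taken over two different classes of test functions. For
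small $\eps$ they coincide exactly when there is no depleted state.

When the thresholds coincide, no stationary regime of local depletion warns
of the collapse as the quota is raised. In the dimensions relevant to
ecology, this happens in finely fragmented landscapes, and at every spatial
scale if $\delta_2/\delta_1$ is close to $1$. Large patches with a contrast
above $4/3$ behave differently: they allow the population to survive locally
over a whole range of quotas.

The constant $\theta$ in Theorem~\ref{thdim} comes from a compactness
argument, and we have no numerical value for it. Theorem~\ref{th1d} and
Proposition~\ref{propfast} give explicit conditions. The optimal contrast in
dimensions $2\le N\le15$, corresponding to the value $4/3$ in dimension one,
remains to be determined.

\end{document}
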